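\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathcal K^n}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Prob}[1]{\mathbb P\left(#1\right)}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Random cells and inequalities for mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Brunn--Minkowski and Alexandrov--Fenchel inequalities for the distributions of random polytopes generated by halfspaces. For the circumscribed polytopes of B\"or\"oczky and Schneider, we show that the ball stochastically maximizes every intrinsic volume among bodies of given mean width, which settles a question raised by Paouris and Pivovarov. For the typical Poisson--Voronoi cell, and for the zero cell and typical cell of any stationary Poisson hyperplane tessellation, we show that the number of facets has a log-concave tail in every dimension. In both cases the probabilities are limits of mixed volumes in spaces of growing dimension. We also prove a monotone form of Kendall's conjecture: the mean isoperimetric ratio of a Poisson hyperplane cell of volume $v$ is non-increasing in $v$ on all of $(0,\infty)$.
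\end{abstract}

\section{Introduction}

This paper concerns inequalities for the full distribution of a random intersection of halfspaces in $\R^n$, $n\gr2$. The deterministic models are two facts about the intrinsic volumes $V_1,\ldots,V_n$ of convex bodies (see \cite{Sch}). The first is the general Brunn--Minkowski inequality
\begin{equation}\label{eqn:BM}
V_j((1-\lambda)K+\lambda L)^{1/j}\gr(1-\lambda)V_j(K)^{1/j}+\lambda V_j(L)^{1/j}.
\end{equation}
Taking for $L$ the Euclidean unit ball $B$ and differentiating at $\lambda=0$ shows that $(V_j(K)/V_j(B))^{1/j}$ is non-increasing in $j$. The second is a special case of this, the generalized Urysohn inequality: if $K$ and $B$ have the same mean width $w$, then $V_j(K)\ls V_j(B)$.

B\"or\"oczky and Schneider \cite{BS} introduced the following approximation of $K$ from outside. Write $h_K$ for the support function and $H^-(\theta,t)=\{x:\langle x,\theta\rangle\ls t\}$. Take $\theta_1,\theta_2,\ldots$ uniform on $S^{n-1}$ and $t_1,t_2,\ldots$ uniform on $[0,1]$, all independent, and set
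\begin{equation}\label{eqn:model}
K^{(N)}=(K+B)\cap\bigcap_{i=1}^N H^-(\theta_i,h_K(\theta_i)+t_i).
\end{equation}
They proved that balls maximize $\EE V_1(K^{(N)})$ for given mean width. Paouris and Pivovarov \cite{PP} observed that the argument covers $\EE V_j(K^{(N)})^{1/j}$, and pointed out that no version for higher moments or stochastic dominance was known. They obtained stochastic dominance in a different model, in which halfspaces are replaced by Euclidean balls. Our first result gives it for halfspaces, as a consequence of a distributional form of \eqref{eqn:BM}.

\begin{theorem}\label{thm:intro1}
Let $N\gr1$, $1\ls j\ls n$, and put $G_N(K,s)=\Prob{V_j(K^{(N)})^{1/j}\gr s}$.
\begin{itemize}
\item[(i)] If $G_N(K,s)$ and $G_N(L,t)$ are positive and $0<\lambda<1$, then
\[
G_N\big((1-\lambda)K+\lambda L,(1-\lambda)s+\lambda t\big)^{1/N}\gr(1-\lambda)G_N(K,s)^{1/N}+\lambda G_N(L,t)^{1/N}.
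\]
\item[(ii)] $G_N(K,s)^2\gr G_{N-1}(K,s)\,G_{N+1}(K,s)$.
\item[(iii)] If $w(K)=w(B)$, then $G_N(K,s)\ls G_N(B,s)$ for all $s$.
\end{itemize}
\end{theorem}

Part (iii) compares all moments. Part (i) implies that every quantile of $V_j(K^{(N)})^{1/j}$ is concave in $K$, and this becomes \eqref{eqn:BM} as $N\to\infty$.

Related ideas apply to the cells of Poisson tessellations. Let $f(Z)$ be the number of facets of such a cell. Its mean is known in the standard models \cite{SW,Kab}, and in the plane there are integral formulas and asymptotics for its law \cite{Calka,CH}. In general dimension, Bonnet, Calka and Reitzner \cite{BCR} found the logarithmic order of $\Prob{f(Z)=k}$ as $k\to\infty$ for the typical hyperplane cell, and showed that this sequence eventually decreases. We prove an exact inequality valid for every $k$.

\begin{theorem}\label{thm:intro2}
Let $Z$ be the typical cell of a stationary Poisson--Voronoi tessellation of $\R^n$, or the zero cell or typical cell of a stationary Poisson hyperplane tessellation of $\R^n$ with any non-degenerate directional distribution. Then for every integer $k$,
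\begin{equation}\label{eqn:facets}
\Prob{f(Z)\gr k}^2\gr\Prob{f(Z)\gr k-1}\,\Prob{f(Z)\gr k+1}.
\end{equation}
Equivalently, $\Prob{f(Z)=k\mid f(Z)\gr k}$ is non-decreasing in $k$.
\end{theorem}

Our third result concerns the shape of a cell of given volume. D.~G.~Kendall conjectured that the zero cell of an isotropic Poisson line tessellation becomes circular as its area tends to infinity. Kovalenko \cite{Kov} proved this. Hug, Reitzner and Schneider \cite{HRS} treated all dimensions and directional distributions, and Hug and Schneider \cite{HS07} treated general measures of size. These results describe large cells. We show that, in the mean, cells become rounder with increasing volume at every scale.

Write $\abs{\cdot}$ for volume and $S_C$ for the surface area measure of a convex body $C$. The directions of a hyperplane process determine a symmetric convex body $L$, its Blaschke body (see \S\ref{section:prelim}). Set
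\begin{equation}\label{eqn:rho}
\rho(C)=\frac{\int_{S^{n-1}}h_L\,dS_C}{n\abs{C}^{(n-1)/n}\abs{L}^{1/n}}.
\end{equation}
By Minkowski's inequality $\rho(C)\gr1$, with equality only for homothets of $L$. For an isotropic process $L$ is a ball, and $\rho(C)$ is the surface area of $C$ divided by that of a ball of the same volume.

\begin{theorem}\label{thm:intro3}
Let $Z$ be the zero cell or the typical cell of a stationary Poisson hyperplane tessellation of $\R^n$ with any non-degenerate directional distribution. Then
\[
v\mapsto\EE\big[\rho(Z)\,\big|\,\abs{Z}=v\big]
\]
has a version that is non-increasing on $(0,\infty)$. This version equals $1+O(v^{-2/(n(n+1))})$ as $v\to\infty$.
\end{theorem}

The proofs use finitely many directions, so that a polytope becomes a vector of offsets in $\R^m$, and then let $m\to\infty$. In Theorem \ref{thm:intro1}, the probability $G_N$ is approximated by a mixed volume of a convex subset of $\R^m$ and a cube. In Theorem \ref{thm:intro2}, the tail probabilities are mixed volumes of a set of support vectors and a simplex, or of their projections. For Theorem \ref{thm:intro3}, we identify the conditional mean with the reciprocal of a hazard rate and apply Pr\'ekopa's theorem. We use \eqref{eqn:BM} throughout and do not give a new proof of it.

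The use of mixed volumes to prove that a sequence is log-concave was developed by Stanley \cite{Stanley}, and was recently applied to conic intrinsic volumes by Fu and Wang \cite{FW}. From stochastic geometry we borrow an inclusion from \cite{BS}, the gamma laws of Miles \cite{Miles} and M{\o}ller and Zuyev \cite{MZ}, and, for the rate in Theorem \ref{thm:intro3} only, a tail estimate from \cite{BCR}.

Background is collected in \S\ref{section:prelim}. We prove Theorem \ref{thm:intro1} in \S\ref{section:circ} and Theorem \ref{thm:intro2} in \S\ref{section:facets}. In \S\ref{section:Kendall} we treat sizes of Poisson cells and prove Theorem \ref{thm:intro3}.

\section{Preliminaries}\label{section:prelim}

Let $\KK$ be the space of non-empty compact convex subsets of $\R^n$ with the Hausdorff metric. Let $\sigma$ be the uniform probability measure on $S^{n-1}$, so that $w(K)=2\int h_K\,d\sigma$. We consider functionals $\phi:\KK\to[0,\infty)$ that are
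\begin{itemize}
\item[(a)] concave with respect to Minkowski addition;
\item[(b)] non-decreasing with respect to inclusion;
\item[(c)] continuous.
\end{itemize}
The main examples are $\phi=V_j^{1/j}$, which are also invariant under rigid motions.

For non-empty compact convex sets $A,D\subseteq\R^d$, define the mixed volumes $W_k(A,D)$ by
\[
\vol_d(sA+tD)=\sum_{k=0}^d\binom dk W_k(A,D)s^kt^{d-k}\qquad(s,t\gr0).
\]
They are translation invariant and monotone in each argument. We use the Alexandrov--Fenchel inequality and the general Brunn--Minkowski theorem in the following form \cite[Theorems 7.3.1 and 7.4.5]{Sch}.

\begin{theorem}\label{thm:AF}
For $1\ls k\ls d-1$ we have $W_k(A,D)^2\gr W_{k-1}(A,D)W_{k+1}(A,D)$. For $1\ls k\ls d$, the map $A\mapsto W_k(A,D)^{1/k}$ is concave.
\end{theorem}

We also use Pr\'ekopa's theorem \cite{Prekopa}: if $\mu$ has a log-concave density on $\R^d$, then $\mu((1-\lambda)A+\lambda A')\gr\mu(A)^{1-\lambda}\mu(A')^\lambda$ for convex sets $A,A'$ and $0<\lambda<1$.

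For Poisson cells we refer to \cite[Chapter 10]{SW}. Let $\nu$ be a finite measure on $S^{n-1}$ that is not concentrated on a closed hemisphere; this is what non-degenerate means above. Let $\eta$ be a Poisson process on $S^{n-1}\times(0,\infty)$ with intensity $d\nu(\theta)\,d\tau$. For $p\gr1$, the \emph{zero cell} is
\[
Z_0=\bigcap_{(\theta,\tau)\in\eta}H^-(\theta,\tau^{1/p}).
\]
If $p=n$ and $\nu=2^n\abs{B}\sigma$, the points $2\tau^{1/n}\theta$ form a Poisson process of unit intensity in $\R^n$, and $Z_0$ is the typical Poisson--Voronoi cell. For $p=1$ and $K\in\KK$, the \emph{$K$-cell} is
\[
Z_K=\bigcap_{(\theta,\tau)\in\eta}H^-(\theta,h_K(\theta)+\tau).
\]

We call $p=1$ with $\nu$ even the \emph{stationary case}. The hyperplanes $\{\langle x,\theta\rangle=\tau\}$ then form a stationary Poisson process, and every non-degenerate one arises in this way. Its \emph{Blaschke body} is the origin-symmetric convex body $L$ with $S_L=\nu$. Its \emph{typical cell} $Z_*$ is related to $Z_0$ by Campbell's theorem: for measurable $\xi\gr0$,
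\begin{equation}\label{eqn:Campbell}
\EE\,\xi(Z_0)=\kappa\,\EE\int_{Z_*}\xi(Z_*-x)\,dx,\qquad
\kappa=\frac1{2^nn!}\int\abs{\det(\theta_1,\ldots,\theta_n)}\,d\nu^{\otimes n},
\end{equation}
where $\kappa$ is the mean number of cells per unit volume \cite[\S\S10.3--10.4]{SW}. In particular, for translation invariant $\xi$,
\begin{equation}\label{eqn:typical}
\EE\,\xi(Z_*)=\kappa^{-1}\,\EE\frac{\xi(Z_0)}{\abs{Z_0}},\qquad \kappa=\EE\frac1{\abs{Z_0}}.
\end{equation}

\section{Distributional inequalities for circumscribed random polytopes}\label{section:circ}

In this section the directions $\theta_i$ in \eqref{eqn:model} may have any common distribution. We write $K^{(0)}=K+B$ and
\[
G_N(K,s)=\Prob{\phi(K^{(N)})\gr s},\qquad
\mathcal D=\{(K,s)\in\KK\times\R:s\ls\phi(K+B)\}.
\]
By (a) the set $\mathcal D$ is convex, and by (b) every $G_N$ vanishes outside it. Theorem \ref{thm:intro1} is the case $\phi=V_j^{1/j}$ of the following result.

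\begin{theorem}\label{thm:circ}
Let $N\gr1$ and let $\phi$ satisfy (a), (b) and (c).
\begin{itemize}
\item[(i)] $G_N^{1/N}$ is concave on $\mathcal D$.
\item[(ii)] $G_N^2\gr G_{N-1}G_{N+1}$.
\item[(iii)] If the directions are uniform and $\phi$ is rotation invariant, then $G_N(K,s)\ls G_N(rB,s)$ for all $s$, where $r=w(K)/2$.
\end{itemize}
\end{theorem}

Let $Q_m=[0,1]^m$. For $\Theta=(\theta_1,\ldots,\theta_m)\in(S^{n-1})^m$ and $u\in Q_m$, set
\begin{align*}
P(K,\Theta,u)&=(K+B)\cap\bigcap_{i=1}^mH^-(\theta_i,h_K(\theta_i)+1-u_i),\\
A_\Theta(K,s)&=\{u\in Q_m:\phi(P(K,\Theta,u))\gr s\}.
\end{align*}
Thus $u_i$ is the depth of the $i$-th cut. A cut of depth zero removes nothing, so one set $A_\Theta(K,s)$ describes all subsamples of $\Theta$ at once.

\begin{lemma}\label{lemma:A}
For $(K,s),(L,t)\in\mathcal D$, the set $A_\Theta(K,s)$ is non-empty, compact and convex, and
\begin{equation}\label{eqn:A}
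(1-\lambda)A_\Theta(K,s)+\lambda A_\Theta(L,t)\subseteq A_\Theta\big((1-\lambda)K+\lambda L,(1-\lambda)s+\lambda t\big).
\end{equation}
\end{lemma}

\begin{proof}
The set contains $0$. Since support functions are Minkowski linear, we have, as in \cite{BS},
\[
(1-\lambda)P(K,\Theta,u)+\lambda P(L,\Theta,u')\subseteq P\big((1-\lambda)K+\lambda L,\Theta,(1-\lambda)u+\lambda u'\big).
\]
With (a) and (b) this gives \eqref{eqn:A}, and convexity is the case $(L,t)=(K,s)$. If $(\Theta_k,u_k)\to(\Theta,u)$, then every Hausdorff limit point of $P(K,\Theta_k,u_k)$ is contained in $P(K,\Theta,u)$. By Blaschke's selection theorem, (b) and (c), the map $(\Theta,u)\mapsto\phi(P(K,\Theta,u))$ is upper semicontinuous. Hence the set is closed.
\end{proof}

\begin{lemma}\label{lemma:cube}
Let $(K,s)\in\mathcal D$ and $N\gr0$, and let $\Theta_m$ consist of the first $m$ random directions. Then, in probability,
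\[
W_N(A_{\Theta_m}(K,s),Q_m)\longrightarrow G_N(K,s)\qquad(m\to\infty).
\]
\end{lemma}

\begin{proof}
Write $A=A_{\Theta_m}(K,s)$ and let $\pi_I$ be the coordinate projection onto $\R^I$, for $I\subseteq\{1,\ldots,m\}$. Adding a segment of length $t$ to a convex set increases its volume by $t$ times the volume of its projection along the segment. Applying this to each edge direction of $Q_m$ gives the classical formula
\[
\vol_m(A+tQ_m)=\sum_I t^{m-\abs I}\vol_{\abs I}(\pi_IA),
\]
with $\vol_0=1$. Comparing coefficients,
\begin{equation}\label{eqn:Ustat}
W_N(A,Q_m)=\binom mN^{-1}\sum_{\abs I=N}\vol_N(\pi_IA).
\end{equation}
By (b), lowering coordinates of a point of $A$ within $Q_m$ keeps it in $A$. Hence $\pi_IA=A\cap\R^I$. When $u_i=0$, the $i$-th halfspace contains $K+B$. Therefore $\vol_N(\pi_IA)$ is the conditional probability, given $(\theta_i)_{i\in I}$, that the body obtained from just these $N$ cuts has $\phi\gr s$.

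Each term of \eqref{eqn:Ustat} thus lies in $[0,1]$ and has mean $G_N(K,s)$, and terms with disjoint index sets are independent. The proportion of pairs of index sets that meet is at most $N^2/m$. This bounds the variance of \eqref{eqn:Ustat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circ}]
By Lemma \ref{lemma:A} and Theorem \ref{thm:AF}, statements (i) and (ii) hold on $\mathcal D$ with $W_N(A_{\Theta_m}(K,s),Q_m)$ in place of $G_N(K,s)$, for every $\Theta_m$ with $m>N$. Lemma \ref{lemma:cube} transfers them to $G_N$.

For (iii) we may assume $(K,s)\in\mathcal D$. If $U_1,\ldots,U_k$ are rotations and $K'=\frac1k\sum U_iK$, then (i) and rotation invariance give $G_N(K,s)\ls G_N(K',s)$. For independent Haar-distributed $U_i$, the law of large numbers shows that $K'\to rB$ almost surely as $k\to\infty$. So for each $\eps>0$ we can choose $K'\subseteq(r+\eps)B$. Since $K^{(N)}$ increases with $K$,
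\[
G_N(K,s)\ls G_N((r+\eps)B,s).
\]
As $\eps\downarrow0$, the sets $((r+\eps)B)^{(N)}$ decrease to $(rB)^{(N)}$. By (b) and (c), the right side tends to $G_N(rB,s)$.
\end{proof}

\section{Facet numbers and mixed volumes}\label{section:facets}

We now prove a more general form of Theorem \ref{thm:intro2}.

\begin{theorem}\label{thm:facets}
Inequality \eqref{eqn:facets} holds for $Z=Z_0$, for every $p\gr1$ and every $\nu$. In the stationary case it also holds for $Z=Z_*$.
\end{theorem}

We first reduce to finitely many directions. For $\delta>0$, choose an odd Borel map $q_\delta:S^{n-1}\to S^{n-1}$ with finite range and $\abs{q_\delta(\theta)-\theta}\ls\delta$. Let $\nu_\delta$ be the image of $\nu$ under $q_\delta$. It is even if $\nu$ is, and for small $\delta$ it is not concentrated on a closed hemisphere. The points $(q_\delta(\theta),\tau)$ form a Poisson process directed by $\nu_\delta$, and we mark its cells with a superscript $\delta$. For weak continuity of the zero cell in general, see \cite{BOR}; we need to control the facets as well.

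\begin{lemma}\label{lemma:approx}
Let $\delta\to0$ along a sequence. Almost surely $Z_0^\delta\to Z_0$, and $f(Z_0^\delta)=f(Z_0)$ for small $\delta$. For $p=1$ and $K\in\KK$, almost surely $Z_K^\delta\to Z_K$. In the stationary case, $\EE\,\xi(Z_*^\delta)\to\EE\,\xi(Z_*)$ for every bounded translation invariant $\xi$ that is continuous or is a function of $f$.
\end{lemma}

\begin{proof}
Since $Z_{K+x}=Z_K+x$, and likewise for $Z_K^\delta$, we may assume $0\in K$. For the zero cell take $K=\{0\}$. The cell is the polar of the convex hull $Y$ of the points
\[
y=(h_K(\theta)+\tau)^{-1/p}\theta,\qquad(\theta,\tau)\in\eta.
\]
Almost surely these points accumulate only at $0$, and by the assumption on $\nu$ the origin is interior to $Y$. So $Y$ is a polytope, and its vertices correspond to the facets of the cell. Since $\tau$ is distributed according to Lebesgue measure, Mecke's formula shows that almost surely no point lies on the boundary of the convex hull of the others. Hence every point is a vertex or an interior point of $Y$.

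The corresponding points $y^\delta$ converge to $y$. The convergence is uniform over $\eta$, because $\abs y,\abs{y^\delta}\ls\tau^{-1/p}$. Thus their convex hulls converge to $Y$, and the polars converge too. Each vertex of $Y$ is strictly separated from the remaining points, so it stays a vertex for small $\delta$. The points that are not vertices lie in a compact subset of the interior of $Y$, so they stay interior.

In the stationary case, $\abs{Z_0^\delta}^{-1}\to\abs{Z_0}^{-1}$ almost surely. The means converge by \eqref{eqn:typical} and the formula for $\kappa$ in \eqref{eqn:Campbell}. Scheff\'e's lemma gives convergence in $L_1$, and the last claim follows from \eqref{eqn:typical}.
\end{proof}

Assume now that $\nu=\sum_{i=1}^m\nu_i\delta_{\theta_i}$ with distinct $\theta_i$ and $\nu_i>0$. For $T\in\R_+^m$, put
\[
Z(T)=\bigcap_{i=1}^mH^-(\theta_i,T_i^{1/p}),\qquad \ell(T)=\sum_{i=1}^m\nu_iT_i.
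\]
Only the nearest hyperplane in each direction matters. Hence $Z_0=Z(T)$, where $T$ has density proportional to $e^{-\ell}$ on $\R_+^m$.

In the stationary case $Z(T)$ is defined, possibly empty, for all $T\in\R^m$. Let $Jx=(\langle x,\theta_i\rangle)_{i=1}^m$ for $x\in\R^n$. Then $J$ is injective, $Z(T+Jx)=Z(T)+x$, and $\ell(Jx)=0$ because $\nu$ is even. Let $\pi$ be the orthogonal projection onto $(J\R^n)^\perp$.

\begin{lemma}\label{lemma:typical}
Up to translation, $Z_*$ has the law of $Z(y)$, where $y$ has density proportional to $e^{-\ell}$ on the $(m-n)$-dimensional cone $\pi(\R_+^m)$.
\end{lemma}

\begin{proof}
Write $T=y+Jx$ with $y=\pi T$. Then $T\in\R_+^m$ if and only if $-x\in Z(y)$, and $Z(y)$ has interior points whenever $y$ is interior to $\pi(\R_+^m)$. In \eqref{eqn:typical}, integrating over $x$ produces the factor $\abs{Z(y)}$, which cancels the denominator.
\end{proof}

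We treat the two cells together. For $Z=Z_0$, let $b=0$ and let $\pi$ be the identity. For $Z=Z_*$, let $b=n$ and let $\pi$ be as above. In either case $Z=Z(y)$, with $y$ of density proportional to $e^{-\ell}$ on the cone $\CC=\pi(\R_+^m)$ of dimension $d=m-b$. Put $\Phi(C)=\int h_C^p\,d\nu$, which is translation invariant in the stationary case, and define
\begin{align*}
\Delta&=\pi\{T\in\R_+^m:\ell(T)=1\},\\
F&=\pi\big\{(h_C(\theta_i)^p)_{i=1}^m:C\in\KK,\ 0\in C,\ \Phi(C)=1\big\}.
\end{align*}
Then $F\subseteq\Delta=\CC\cap\{\ell=1\}$. The set $F$ is compact by Blaschke's selection theorem, since $\Phi(C)\gr\int\langle x,\theta\rangle_+^p\,d\nu\gr c\abs x^p$ for $x\in C$. It is convex because, for $p\gr1$, the function $((1-\lambda)h_C^p+\lambda h_{C'}^p)^{1/p}$ is sublinear and hence a support function. We take mixed volumes of $F$ and $\Delta$ in their common $(d-1)$-dimensional hyperplane.

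\begin{lemma}\label{lemma:identity}
For $0\ls k\ls d-1$,
\begin{equation}\label{eqn:identity}
\Prob{f(Z)>b+k}=\frac{W_k(F,\Delta)}{\vol_{d-1}(\Delta)}.
\end{equation}
\end{lemma}

\begin{proof}
We compute $\Prob{\Phi(Z)\gr s}$, for $s>0$, in two ways.

Let $T\in\R_+^m$. We claim that $\Phi(Z(T))\gr s$ if and only if $T_i\gr s\,h_C(\theta_i)^p$ for all $i$, for some $C\ni0$ with $\Phi(C)=1$. If such a $C$ exists, then $s^{1/p}C\subseteq Z(T)$. Conversely, take $C=\Phi(Z(T))^{-1/p}Z(T)$. Applying $\pi$, we obtain
\[
\{y\in\CC:\Phi(Z(y))\gr s\}=sF+\CC.
\]
The section of this set by $\{\ell=s+r\}$ is $sF+r\Delta$ for $r\gr0$, and is empty for $r<0$. Therefore
\begin{equation}\label{eqn:first}
\Prob{\Phi(Z)\gr s}
=\frac{\int_0^\infty\vol_{d-1}(sF+r\Delta)e^{-s-r}\,dr}{\int_0^\infty\vol_{d-1}(r\Delta)e^{-r}\,dr}
=e^{-s}\sum_{k=0}^{d-1}\frac{W_k(F,\Delta)}{\vol_{d-1}(\Delta)}\frac{s^k}{k!}.
\end{equation}

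The second computation is the gamma law of \cite{Miles,MZ}; we include the short argument. For $I\subseteq\{1,\ldots,m\}$, let $\Omega_I$ be the cone of those $T_I\in(0,\infty)^I$ for which $Z_I=\bigcap_{i\in I}H^-(\theta_i,T_i^{1/p})$ is bounded and has $\abs I$ facets. Let $E_I$ be the event that the facet normals of the cell are exactly $(\theta_i)_{i\in I}$. For $Z_0$, up to a null set, this means that $T_I\in\Omega_I$ and $T_j>h_{Z_I}(\theta_j)^p$ for all $j\notin I$. Integrate out these $T_j$, and use \eqref{eqn:typical} when $b=n$. For Borel $\psi\gr0$ we get
\[
\EE\big[\psi(\Phi(Z));E_I\big]=c_I\int_{\Omega_I}\psi(\Phi(Z_I))\,e^{-\Phi(Z_I)}\abs{Z_I}^{-b/n}\,dT_I,
\]
with $c_I$ independent of $\psi$. As functions of $T_I$, the quantities $\Phi(Z_I)$ and $\abs{Z_I}^{-b/n}$ are homogeneous of degrees $1$ and $-b$. By polar integration, $\Phi(Z)$ given $E_I$ has density proportional to $s^{\abs I-b-1}e^{-s}$. Hence
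\begin{equation}\label{eqn:second}
\Prob{\Phi(Z)\gr s}=\sum_{j=1}^d\Prob{f(Z)=b+j}\,e^{-s}\sum_{k<j}\frac{s^k}{k!}
=e^{-s}\sum_{k=0}^{d-1}\Prob{f(Z)>b+k}\frac{s^k}{k!}.
\end{equation}
Comparing \eqref{eqn:first} and \eqref{eqn:second} gives \eqref{eqn:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:facets}]
Suppose first that $\nu$ has finite support, and put $a_k=\Prob{f(Z)>b+k}$. For $1\ls k\ls d-2$, Lemma \ref{lemma:identity} and Theorem \ref{thm:AF} give $a_k^2\gr a_{k-1}a_{k+1}$. For the other $k$ this is trivial, since $a_k=1$ when $k\ls0$ and $a_k=0$ when $k\gr d$. The general case follows from Lemma \ref{lemma:approx}.
\end{proof}

\begin{remark}
In the generality of Theorem \ref{thm:facets}, tails cannot be replaced by point probabilities. Take $n=3$, $p=1$ and an orthonormal basis $e_0,e_1,e_2$. Put mass $1/2$ at $e_0$, mass $\eps$ at each $-e_j$, and, for $i=1,2$, mass $1/\eps$ at $e_i$ and mass $\sqrt2$ at $(e_0+e_i)/\sqrt2$. As $\eps\to0$, $f(Z_0)-6$ converges in law to the number of $i\in\{1,2\}$ with $X_i<X_0$, where $X_0,X_1,X_2$ are independent exponential variables of rates $1/2,1,1$. Its probabilities $3/15,\,4/15,\,8/15$ are not log-concave. We do not know whether the point probabilities are log-concave for Voronoi cells or in the stationary case.
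\end{remark}

\section{Sizes of Poisson cells and Kendall's problem}\label{section:Kendall}

Throughout this section $p=1$. We begin with the Poisson counterpart of Theorem \ref{thm:circ}. For the expected mean width of isotropic $K$-cells, concavity in $K$ and the extremality of balls are due to Schneider \cite{Sch19}.

\begin{theorem}\label{thm:Poisson}
Let $\phi$ satisfy (a), (b) and (c).
\begin{itemize}
\item[(i)] The function $(K,s)\mapsto\Prob{\phi(Z_K)\gr s}$ is log-concave on $\KK\times\R$.
\item[(ii)] In the stationary case, if $\phi$ is translation invariant, then $s\mapsto\Prob{\phi(Z_*)\gr s}$ is log-concave.
\item[(iii)] If $\nu$ is a multiple of $\sigma$ and $\phi$ is rotation invariant, then $\Prob{\phi(Z_K)\gr s}\ls\Prob{\phi(Z_{rB})\gr s}$ for all $s$, where $r=w(K)/2$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\nu$ has finite support. Since
\[
(1-\lambda)Z(T)+\lambda Z(T')\subseteq Z((1-\lambda)T+\lambda T'),
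\]
the function $T\mapsto\phi(Z(T))$ is concave on the cone where $Z(T)\ne\emptyset$. We have $Z_K=Z((h_K(\theta_i))_i+T)$, with $T$ of density proportional to $e^{-\ell}$ on $\R_+^m$. The set of $(T,K,s)$ with $T\in\R^m_+$ and $\phi(Z((h_K(\theta_i))_i+T))\gr s$ is convex, so Pr\'ekopa's theorem gives (i). The same argument on the cone of Lemma \ref{lemma:typical} gives (ii).

For general $\nu$, let $X_0,X_1,X_\lambda$ be the three random variables to be compared, and let $s_\lambda=(1-\lambda)s_0+\lambda s_1$. By Lemma \ref{lemma:approx}, their discrete versions converge in law. Hence, for $\eps>0$,
\begin{align*}
\Prob{X_\lambda\gr s_\lambda-\eps}&\gr\limsup_{\delta\to0}\Prob{X_\lambda^\delta\gr s_\lambda-\eps}\\
&\gr\liminf_{\delta\to0}\Prob{X_0^\delta\gr s_0-\eps}^{1-\lambda}\Prob{X_1^\delta\gr s_1-\eps}^\lambda\\
&\gr\Prob{X_0\gr s_0}^{1-\lambda}\Prob{X_1\gr s_1}^\lambda.
\end{align*}
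Letting $\eps\to0$ proves (i) and (ii). Part (iii) follows from (i) by averaging over rotations, exactly as in Theorem \ref{thm:circ}, since $Z_K$ increases with $K$ and $Z_{(r+\eps)B}$ decreases to $Z_{rB}$.
\end{proof}

From now on we are in the stationary case. The next identity connects the shape of the typical cell with the law of its volume.

\begin{lemma}\label{lemma:flux}
For every Borel function $\psi\gr0$,
\[
\EE\Big[\psi(\abs{Z_*})\int h_L\,dS_{Z_*}\Big]=n\abs L\int_0^\infty\psi(v)\,\Prob{\abs{Z_*}>v}\,dv.
\]
\end{lemma}

\begin{proof}
For a convex body $C$ and a direction $\theta$, let $v_C(t)=\abs{C\cap H^-(\theta,t)}$. For almost every $t$, the derivative $v_C'(t)$ is the $(n-1)$-volume of $C\cap\{\langle x,\theta\rangle=t\}$. Put
\[
\xi_\theta(C)=\int_0^\infty\frac{\psi(v_C(t))}{v_C(t)}\,v_C'(t)\,dt,
\]
where the integrand is zero when $v_C'(t)=0$.

Apply \eqref{eqn:typical} to the left side of the lemma, and write $\int h_L\,dS_{Z_0}$ as a sum over the points of $\eta$. Adding a point $(\theta,t)$ to $\eta$ produces a zero cell of volume $v_{Z_0}(t)$, in which the new facet has area $v_{Z_0}'(t)$. By Mecke's formula and then \eqref{eqn:Campbell}, the left side equals
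\[
\kappa^{-1}\int h_L(\theta)\,\EE\,\xi_\theta(Z_0)\,d\nu(\theta)
=\int h_L(\theta)\,\EE\int_{Z_*}\xi_\theta(Z_*-x)\,dx\,d\nu(\theta).
\]
For any convex body $C$, Fubini's theorem gives
\[
\int_C\xi_\theta(C-x)\,dx=\int_\R\frac{\psi(v_C(t))}{v_C(t)}\,v_C'(t)\,\abs{\{x\in C:\langle x,\theta\rangle<t\}}\,dt=\int_0^{\abs C}\psi(v)\,dv.
\]
The lemma follows, because $\int h_L\,d\nu=\int h_L\,dS_L=n\abs L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro3}]
Up to translation, the law of $Z_0$ is that of $Z_*$ weighted by volume. The two cells therefore have the same conditional law given the volume, and it suffices to treat $Z_*$. Put
\[
R=\abs{Z_*}^{1/n},\qquad \alpha=n\abs L^{(n-1)/n}.
\]
Take $\psi(v)=\chi(v^{1/n})v^{-(n-1)/n}$ in Lemma \ref{lemma:flux} and use \eqref{eqn:rho}. For every Borel $\chi\gr0$ this gives
\begin{equation}\label{eqn:hazard}
\EE[\chi(R)\rho(Z_*)]=\alpha\int_0^\infty\chi(s)\,\Prob{R>s}\,ds.
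\end{equation}
Since $\rho\gr1$, the variable $R$ has a density, bounded by $\alpha\Prob{R>s}$. Thus $\Lambda(s)=-\log\Prob{R>s}$ is finite on $[0,\infty)$, with $\Lambda(0)=0$ and $\Lambda'\ls\alpha$. By Theorem \ref{thm:Poisson}(ii) with $\phi=V_n^{1/n}$, the function $\Lambda$ is convex. Let $\Lambda'$ denote its right derivative.

The density of $R$ is $\Lambda'e^{-\Lambda}$. It cannot vanish on an interval, by \eqref{eqn:hazard}, so $\Lambda'>0$ on $(0,\infty)$. Identity \eqref{eqn:hazard} now says that
\begin{equation}\label{eqn:Kendall}
\EE[\rho(Z_*)\mid R=s]=\frac{\alpha}{\Lambda'(s)}.
\end{equation}
The right side is non-increasing, which proves the first assertion.

For the rate, Minkowski's inequality gives $\Phi(Z_*)=\int h_{Z_*}\,dS_L\gr\alpha R$. By \cite[Theorem 1.4]{BCR}, there is a constant $c$, depending on $n$ and $\nu$, such that
\[
\Prob{\Phi(Z_*)>x}\ls\exp\big(-x+cx^{(n-1)/(n+1)}\big)\qquad(x>0).
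\]
By convexity of $\Lambda$,
\[
\alpha\gr\Lambda'(s)\gr\frac{\Lambda(s)}s\gr\alpha\big(1-c(\alpha s)^{-2/(n+1)}\big).
\]
Inserting this in \eqref{eqn:Kendall} with $s=v^{1/n}$ completes the proof.
\end{proof}

\end{document}
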